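# Binding Threshold and Absence of Ground-State Droplet Arrays for Dipolar Molecules under Double Microwave Shielding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the free-space ground state of bosonic molecules with the interaction $\sin(2\xi)(x^2-y^2)/r^5$ produced by double microwave shielding. For the extended Gross-Pitaevskii functional we prove, without any ansatz, that the critical number for self-binding is asymptotic to a constant times $(1-a_s/a_{dd})^{-9/2}$. The threshold ellipticity therefore approaches its bulk value only as $N^{-2/9}$. We also prove that the ground state is a single flat droplet rather than an array, both close to the bulk threshold and at large $N$. The large-$N$ statement holds for a general local liquid equation of state. For the full $N$-body Hamiltonian we prove a weaker statement at every ellipticity: macroscopic density variations are possible only along the repulsive axis.

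*Introduction*—Microwave shielding has made it possible to condense polar molecules [1] and to bind them into droplets by tuning the ellipticity $\xi$ of one dressing field [2]. Two basic questions are where binding sets in, and whether the bound state can be a supersolid array that needs no trap.

Melero, Boronat, and Mazzanti addressed both with ground-state path integral simulations of $1500$ NaCs molecules [3]. They found a threshold near $3^\circ$ and, at larger $\xi$, two connected droplets, which they proposed as a candidate self-bound supersolid. Ciardi *et al.* simulated $1200$ trapped molecules and found the arrays to be metastable, with a single disc lying lower in energy [4].

Within extended Gross-Pitaevskii (eGP) theory, Baillie obtained the bulk threshold and bulk energy [5], and finite droplets have been studied numerically and with trial profiles [5,6]. Existence of eGP minimizers is known for the axially symmetric interaction [7]. These works do not give the law by which the threshold depends on $N$, and they do not compare a single droplet with every competing configuration.

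In this Letter we obtain both for the density functional, asymptotically. The main tool is an exact formula that writes the dipolar energy of any density as an average of energies of single sheets. The large-$N$ energy correction has the exponent $4/5$ known for thin elastic inclusions [8]. We close with an inequality for the Hamiltonian of Ref. [3] itself.

*Interaction Potential*—The potential of Ref. [3] is $V=V_{dd}+V_{sr}$, with

$$V_{dd}=C_3\sin(2\xi)\,\frac{x^2-y^2}{r^5},\qquad \frac{C_6}{2r^6}\le V_{sr}\le\frac{3C_6}{2r^6}.$$

Reversing $\xi$ exchanges $x$ and $y$, so we take $\xi>0$. Write $\mathbf r=(x,\mathbf s)$ and $\mathbf k=(k_x,\mathbf q)$, and define

$$a_{dd}=\frac{mC_3\sin2\xi}{3\hbar^2},\qquad g=\frac{4\pi\hbar^2a_{dd}}m,\qquad D(\mathbf q)=2q_y^2+q_z^2 .$$

Then $\hat V_{dd}=g(D/k^2-1)$. The dipolar energy of a density $n$ is $\frac g2\big(P[n]-\int n^2\big)$, where

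$$P[n]=\int\frac{d^3k}{(2\pi)^3}\frac{D(\mathbf q)}{k^2}|\hat n|^2\ge0 .$$

We add the quantum pressure $\hbar^2|\nabla\sqrt n|^2/2m$ and a local energy density $e(n)$. For a liquid, $e(n)/n-gn/2$ has a minimum $-\mu<0$ at a density $n_0$. Measure lengths in units of $\zeta=\hbar/\sqrt{2m\mu}$ and put $\rho=\psi^2=n/n_0$ with $\psi\ge0$. The energy is $E=\mu n_0\zeta^3(F-M)$, with

$$F=T+\int W(\rho)+\kappa P[\rho],\qquad T=\int|\nabla\psi|^2,\qquad M=\int\rho=\frac{N}{n_0\zeta^3},\qquad \kappa=\frac{gn_0}{2\mu}.$$

A state is self-bound when $F<M$.

We hold $W$ fixed and assume the following. It is continuous, vanishes at $0$ and $1$, and is positive elsewhere. It satisfies $W=\rho+O(\rho^2)$ at small $\rho$ and $W/\rho^2\to\infty$ at large $\rho$.

In eGP theory [5], with scattering length $a_s>0$ and Lee-Huang-Yang factor $Q_5$,

$$e(n)=\frac{2\pi\hbar^2a_s}{m}n^2\Big(1+\frac{128\,Q_5}{15\sqrt\pi}\sqrt{na_s^3}\Big).$$

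Binding requires $\delta=1-a_s/a_{dd}>0$. In that case

$$W=\rho-3\rho^2+2\rho^{5/2},\qquad \kappa=\frac3\delta,\qquad n_0\zeta^3=\frac{24\sqrt3\,Q_5}{5\pi^2}\Big(\frac{1-\delta}{\delta}\Big)^{5/2}.\tag1$$

Below, $c$ and $C$ are positive constants that may change from line to line.

*Method*—For a function $h(\mathbf s)$ on the plane, define the sheet energy

$$\Lambda[h]=\int\frac{d^2q}{(2\pi)^2}\frac{D}{2q}|\hat h|^2=\frac3{8\pi}\iint\frac{(y-y')^2}{|\mathbf s-\mathbf s'|^5}\,[h(\mathbf s)-h(\mathbf s')]^2 .\tag2$$

The second form shows that truncating the values of $h$ cannot increase $\Lambda$. One has $\frac89(4q_y^2+q_z^2)\le D^2/q^2\le4q_y^2+q_z^2$. Hence, with $\tilde h(y,z)=h(2y,z)$,

$$\tfrac{2\sqrt2}3\langle\tilde h,|\nabla|\tilde h\rangle\le\Lambda[h]\le\langle\tilde h,|\nabla|\tilde h\rangle,\qquad \Lambda[h]\ge\tfrac{2\sqrt\pi}3\|h\|_4^2 .\tag3$$

The last bound uses the planar Sobolev inequality $\langle f,|\nabla|f\rangle\ge\sqrt\pi\|f\|_4^2$ [9].

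Let $\mathbf Z_x$, $x\in\mathbb R$, be the planar Cauchy process. It has $\mathbf Z_0=0$ and independent increments with $\mathbb E\,e^{i\mathbf q\cdot(\mathbf Z_x-\mathbf Z_{x'})}=e^{-q|x-x'|}$. Their law is the classical Poisson kernel of a half-space.

**Lemma 1.** *For $\rho\in L^1\cap L^2$,*

$$P[\rho]=\mathbb E\,\Lambda[h_Z],\qquad h_Z(\mathbf s)=\int\rho(x,\mathbf s+\mathbf Z_x)\,dx .\tag4$$

*Proof.* The inverse Fourier transform of $1/k^2$ in $k_x$ is $e^{-q|x|}/2q$. If $\check\rho(x,\mathbf q)$ is the transform in $\mathbf s$ alone, then

$$\iint e^{-q|x-x'|}\check\rho(x,\mathbf q)\check\rho(x',\mathbf q)^*\,dx\,dx'=\mathbb E|\hat h_Z(\mathbf q)|^2 .$$

Multiply by $D/2q$ and integrate over $\mathbf q$. ∎

Thus any stack can be collapsed into one plane, after random sideways shifts, with no change in the mean of its nonlocal energy. The collapse also preserves inequalities between densities. This gives the interpolation bound that controls arbitrarily weak binding.

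**Lemma 2.** *For every $\psi\in H^1(\mathbb R^3)$,*

$$\int\rho^2\le C\,M^{1/6}\,T^{1/2}\,P[\rho]^{2/3}.\tag5$$

*Proof.* Take $f\in H^1$ with $0\le f\le\rho$, and let $f_Z\le h_Z$ be its sheared projection. Hölder's inequality and Eqs. (3) and (4) give

$$\mathbb E\|f_Z\|_2^2\le\|f\|_1^{2/3}\,\mathbb E\|h_Z\|_4^{4/3}\le C\|f\|_1^{2/3}P[\rho]^{2/3}.$$

On the other hand, $\mathbb E\|f_Z\|_2^2=\int G(x)\,dx$, where

$$G(x)=\mathbb E\int f(\mathbf r')f(\mathbf r'+(x,\mathbf Z_x))\,d\mathbf r'=\int\frac{d^3k}{(2\pi)^3}e^{-q|x|}\cos(k_xx)|\hat f|^2 .$$

The first form shows that $G\ge0$. The second shows that $G\ge\|f\|_2^2-2|x|\,\|f\|_2\|\nabla f\|_2$. Therefore

$$\|f\|_2^3\le C\|\nabla f\|_2\,\|f\|_1^{2/3}P[\rho]^{2/3}.$$

We now use Maz'ya's truncation $f=\min\{(\rho-a)_+,a\}$ [10]. Let $v(a)$ be the volume of $\{\rho>a\}$. Then $\|f\|_2^2\ge a^2v(2a)$, $\|f\|_1\le av(a)$ and $\|\nabla f\|_2^2\le8aT$, so

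$$v(2a)\le CT^{1/3}P^{4/9}a^{-11/9}v(a)^{4/9}.$$

The number $w=\sup_aa^{11/5}v(a)$ is finite because $\rho\in L^1\cap L^3$. The last inequality gives $w\le CT^{3/5}P^{4/5}$. Finally,

$$\int\rho^2=2\int av(a)\,da\le2\int\min\{M,wa^{-6/5}\}\,da=CM^{1/6}w^{5/6}.\qquad∎$$

The local terms reduce to a problem on lines parallel to the $x$ axis. Set

$$F_1[\phi]=\int\big(\phi'^2+W(\phi^2)\big)dx,\qquad\gamma(h)=\inf_{\int\phi^2=h}F_1[\phi],\qquad\beta(h)=h-\gamma(h).$$

We need three properties.

1. Stretching and compressing $\phi$ shows that $\gamma(h)/h$ is nonincreasing and that $|\gamma'|\le\gamma/h\le1$.
2. The bounds $W\ge\rho-C\rho^2$ and $\int\phi^4\le h^{3/2}\|\phi'\|_2$ give $0\le\beta\le\min\{h,Ch^3\}$.
3. As $h\to\infty$, $\gamma\to2\sigma$, where $\sigma=2\int_0^1\sqrt{W(p^2)}\,dp$ is the surface tension. Two distant kinks give the upper bound. Conversely, bounded energy at large $h$ forces $\max\phi\ge1-o(1)$, and $F_1\ge2\int\sqrt W|\phi'|$.

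*Results*—Put $\nu=M/\kappa^2$. We consider two regimes, each with a thickness scale $t$, a limiting mass $\bar\nu$, and a local cost $\Gamma$.

- **(A) Near the bulk threshold.** Here $\kappa\to\infty$ and $\nu\to\bar\nu\in(0,\infty)$. Set $t=1$ and $\Gamma=\gamma$.
- **(B) Large droplets.** Here $\nu\to\infty$, with $\kappa$ bounded away from zero and otherwise arbitrary. Set $t=\nu^{1/5}$, $\bar\nu=1$ and $\Gamma(u)=2\sigma\mathbf 1_{u>0}$.

In both regimes the lateral scale is $R=\kappa t^2\gg t$. Define

$$J[u]=\int\Gamma(u)\,d^2s+\Lambda[u],\qquad j(\bar\nu)=\inf\Big\{J[u]:u\ge0,\ \int u=\bar\nu\Big\}.$$

**Theorem 1 (energy).** *In both regimes, $\inf F=[\,j(\bar\nu)+o(1)]\,R^2$, where the infimum is over all states of mass $M$.*

The proof is in Appendix A. In regime (A), $J[u]-\int u=\Lambda[u]-\int\beta(u)$. A dilation of $u$ by $\lambda$ multiplies $\Lambda$ by $\lambda$ and the local integrals by $\lambda^2$. Hence $j(\bar\nu)<\bar\nu$ exactly when $\bar\nu$ exceeds

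$$\nu_c=\inf_{u\ge0}\Big(\int u\Big)\left(\frac{\Lambda[u]}{\int\beta(u)}\right)^2,$$

and $j(\bar\nu)=\bar\nu$ otherwise. Property 2 gives $\beta\le Kh^{5/2}$ for some $K$. Since $\int u^{5/2}\le\|u\|_1^{1/2}\|u\|_4^2$, Eq. (3) yields

$$\nu_c\ge\frac{4\pi}{9K^2}>0.\tag6$$

**Theorem 2 (threshold).** *Let $M_c(\kappa)$ be the infimum of the masses of self-bound states. Every larger mass binds, and $M_c/\kappa^2\to\nu_c$ as $\kappa\to\infty$. In eGP theory,*

$$N_c=[1+o(1)]\,\frac{216\sqrt3}{5\pi^2}\,Q_5\,\nu_c\,\delta^{-9/2}\quad(\delta\to0),\qquad12<\nu_c<54 .\tag7$$

*Proof.* Under the dilation $\psi\to\psi(\cdot/\lambda)$ with $\lambda>1$,

$$F-M\ \to\ \lambda^3(F-M)-(\lambda^3-\lambda)T.\tag8$$

So binding persists at larger mass. Theorem 1 gives $\limsup M_c/\kappa^2\le\nu_c$.

Suppose that self-bound states exist with a fixed $\nu<\nu_c$ and arbitrarily large $\kappa$. Binding implies $Y:=T+\kappa P\le C\int\rho^2$. Lemma 2 then gives $Y\le C\kappa^{-1/3}T^{1/2}Y^{2/3}$. Since $T\le Y$, it follows that $T\ge c\kappa^2$. Apply Eq. (8) with a fixed $\lambda>1$ such that $\lambda^3\nu<\nu_c$. The dilated states have $F-M\le-c\kappa^2$. This contradicts Theorem 1, because $j(\lambda^3\nu)=\lambda^3\nu$. The formula for $N_c$ now follows from Eq. (1).

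For the upper bound on $\nu_c$, take $u=e^{-y^2/4-z^2}$ and the profiles $\phi=\frac12\sqrt u\,\mathrm{sech}(x/2)$. They give

$$\beta(u)\ge-\frac u{12}+\frac{u^2}2-\frac{3\pi}{64}u^{5/2},\qquad\int u^p=\frac{2\pi}p,\qquad\Lambda[u]\le\Big(\frac\pi2\Big)^{3/2}.$$

Thus $\nu_c\le(\pi/4)^2(1/6-3\pi/160)^{-2}<54$.

For the lower bound, use the coordinate $\eta=\int_{-\infty}^x\phi^2$. Then

$$F_1-h=\int_0^h\Big(\tfrac14\rho_\eta^2-3\rho+2\rho^{3/2}\Big)d\eta,\qquad\rho(0)=\rho(h)=0.$$

Insert $2\rho^{3/2}\ge3b\rho-b^3$ and minimize the resulting quadratic functional. This gives $\beta\le b^3h+\frac34(1-b)^2h^3$. Choose $b\in(0,1)$ with $h^2=2b^2/(1-b)$. Then

$$\beta/h^{5/2}\le2^{-7/4}b^{1/2}(3-b)(1-b)^{3/4}\le4\cdot3^{-9/4},$$

the maximum being at $b=1/3$. Equation (6) gives $\nu_c\ge3^{5/2}\pi/4>12$. ∎

If $\delta(\xi)$ has a simple zero at $\xi_*$, Eq. (7) inverts to

$$\xi_c(N)-\xi_*\simeq\frac1{\delta'(\xi_*)}\left(\frac{216\sqrt3\,Q_5\nu_c}{5\pi^2N}\right)^{2/9}.$$

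The bounds on $\nu_c$ fix this prefactor to within a factor $1.4$. For orientation, the value $a_s\approx2100a_0$ at $\xi=0$ [4] puts $\xi_*$ at roughly $2^\circ$ for NaCs. Halving the offset from $\xi_*$ takes about $23$ times more molecules. This suggests that the threshold of Ref. [3] contains a large finite-size shift.

We turn to the structure of the bound state. Let $h(\mathbf s)=\int\rho\,dx$ and $u(\mathbf s)=h(R\mathbf s)/t$. We say that a line parallel to the $x$ axis has a *dip of depth $\Delta$* if it contains points $x_1<x_2<x_3$ with $\psi(x_2)+\Delta\le\min\{\psi(x_1),\psi(x_3)\}$. An array stacked along $x$ with finite contrast has such dips, whether or not its droplets overlap.

**Theorem 3 (a single droplet).** *Consider regime (B), or regime (A) with $\bar\nu>\nu_c$. Take any states with $F=\inf F+o(R^2)$. After translations and along a subsequence:*

1. *For every $\varepsilon>0$, the fraction of molecules with $|x|>\varepsilon R$ tends to zero.*
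2. *$u$ converges in $L^1$ to a minimizer $u_*$ of $J$. Its support cannot be divided into two parts a positive distance apart.*
3. *For every $\Delta>0$, the fraction of molecules on lines with a dip of depth $\Delta$ tends to zero.*

The proof is in Appendix B. Any sequence with $\delta\to0$ and $N/N_c$ bounded below by a number greater than one has a subsequence covered by the theorem. Near the bulk threshold, arrays are therefore excluded uniformly over all such $N$.

At fixed $\xi$ and large $N$, the width grows as $N^{2/5}$ and the thickness as $N^{1/5}$. With the physical surface tension $\Sigma=\sigma\mu n_0\zeta$, Theorem 1 reads

$$E=-\mu N+[c_*+o(1)]\,\Sigma^{3/5}(g/2)^{2/5}N^{4/5},\qquad4.47<c_*<4.59 .$$

To obtain these bounds, replace $\Lambda$ by $\langle\tilde u,|\nabla|\tilde u\rangle$. Symmetric rearrangement does not increase this form [9], so the support of $\tilde u$ may be taken to be a disc of some radius $a$. Inside that disc, $|\nabla|(a^2-s^2)_+^{1/2}=\pi/2$ [11], so this profile is optimal by the Cauchy-Schwarz inequality. The resulting energy is $4\pi\sigma a^2+3/(16a^3)$. Its minimum is $c_0\sigma^{3/5}$, with $c_0=\frac{20\pi}3\big(\frac9{128\pi}\big)^{2/5}$. Equation (3) then gives $(8/9)^{1/5}c_0\le c_*\le c_0$.

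The last result uses no density functional. Let $H_N$ be the untrapped Hamiltonian with the full potential $V$, and let $E_N$ be the bottom of its bosonic spectrum. By subadditivity, $e_\infty=\lim E_N/N=\inf E_N/N$. Measure lengths in units of $(mC_6/\hbar^2)^{1/4}$, and define the coarse-grained density by $\hat n_L=e^{-L^2k^2/2}\sum_ie^{-i\mathbf k\cdot\mathbf r_i}$.

**Theorem 4 (full Hamiltonian).** *For each $\xi$, $e_\infty$ is finite, and there are $C$ and $L_0$ such that for all $N$ and all $L\ge L_0$,*

$$H_N\ge Ne_\infty+\frac g2P[n_L]-CN\,\frac{\ln\ln L}{\ln L}.$$

The proof is in Appendix C. States of energy $E_N+o(N)$ thus have $\langle P[n_L]\rangle=o(N)$ as $N,L\to\infty$. Long-wavelength modulations at a finite angle to the $x$ axis, as in macroscopic filaments or rounded droplets, carry vanishing weight per molecule. The mechanism is the demagnetization energy familiar from the thermodynamic limit of dipolar media [12].

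*Conclusions*—For the eGP functional we have found the asymptotically exact critical number, and with it the $N^{-2/9}$ drift of the threshold ellipticity. Near the bulk threshold, and at large $N$ for any equation of state meeting our assumptions, the untrapped ground state is one sheet. In these regimes the functional has no ground-state array of the kind proposed in Ref. [3], in line with the trapped simulations of Ref. [4].

Theorems 1–3 concern the density functional and are asymptotic. They do not settle the case $N=1500$, where $\delta$ is not small, and they do not exclude metastable arrays. Theorem 4 holds for the full Hamiltonian but does not by itself exclude stacks of thin sheets.

## End Matter

*Appendix A: Proof of Theorem 1*—A dilation by $1+o(1)$ changes $F$ or $J$ by a factor $1+o(1)$, so small errors in the mass are harmless.

For small $\tau>0$, define

$$\Gamma_\tau(u)=\min\{\gamma(u),(1-\tau)u\}\ \text{ in (A)},\qquad\Gamma_\tau(u)=(1-\tau)\min\{2\sigma,u/\tau\}\ \text{ in (B)}.$$

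These functions are Lipschitz and linear near zero. They are subadditive because $\Gamma_\tau(u)/u$ is nonincreasing. By properties 1 and 3, eventually $\Gamma_\tau(u)\le\gamma(tu)$ for all $u$. Let $J_\tau$ be the corresponding functional.

In (A), $J\le J_\tau/(1-\tau)$. In (B), the function $v=(u-2\sigma\tau)_+$ satisfies $J[v]\le J_\tau[u]/(1-\tau)$ and $\|u-v\|_1\le C\tau J_\tau[u]$. In both regimes, therefore,

$$\inf J_\tau\to j\quad\text{as }\tau\to0.\tag{A1}$$

*Lower bound.* We may assume $F\le CR^2$. Then $P\le CR^2/\kappa$ and $\|\rho\|_2^2\le C(M+F)\le CtR^2$. Fix a large $B$. Cut space at planes $x_i$ with spacing $\ell=Bt$, choosing the offset so that $\sum_i\int\rho(x_i,\mathbf s)\,d^2s\le M/\ell$. Let $h_i(\mathbf s)$ be the integral of $\rho$ across the $i$th slab.

On each line,

$$\sum_i\gamma(h_i)\le F_1[\psi(\cdot,\mathbf s)]+C\sum_i\rho(x_i,\mathbf s).\tag{A2}$$

Indeed, if $\rho\le1$ at both ends of a segment, attach exponential tails and use that $\gamma$ is Lipschitz. Otherwise use that $\gamma$ is bounded.

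Next we show that shear inside a slab is negligible. Define

$$h_i^Z(\mathbf s)=\int_{x_i}^{x_{i+1}}\rho(x,\mathbf s+\mathbf Z_x-\mathbf Z_{x_i})\,dx.$$

The Cauchy-Schwarz inequality and Plancherel's theorem give

$$\sum_i\mathbb E\|h_i^Z-h_i\|_2^2\le2\ell\int\frac{d^3k}{(2\pi)^3}\min\{1,q\ell\}|\hat\rho|^2 .\tag{A3}$$

For $k\le K/t$ we have $q\ell\le BKq/k$. This part of the integral is at most $BK\,P^{1/2}\|\rho\|_2\le CBK\,tR^2/\sqrt{\kappa t}$.

For $k>K/t$ we use the Modica-Mortola device [13]. Given $\varepsilon>0$, choose a bounded Lipschitz function $f$, constant near $0$, $1$ and $\infty$, such that $|\psi^2-f(\psi)|^2\le\varepsilon[\psi^2+W(\psi^2)]$. Then

$$\|\nabla f(\psi)\|_1\le C_\varepsilon\int\sqrt W\,|\nabla\psi|\le C_\varepsilon F.$$

A translation by $\mathbf b$ thus changes $f(\psi)$ by at most $C_\varepsilon|\mathbf b|F$ in squared $L^2$ norm. Averaging over $|\mathbf b|\le t/K$ bounds its Fourier weight at $k>K/t$ by $C_\varepsilon tF/K$. This part of the integral is therefore at most $(C\varepsilon+C_\varepsilon/K)\,tR^2$.

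Since $\kappa t\to\infty$, letting $K\to\infty$ and then $\varepsilon\to0$ shows that (A3) is $o(t^2R^2)$.

Rescale $h_i$, $h_i^Z$ and $h_Z$ to $u_i$, $u_i^Z$ and $u_Z$, as for $u$. Up to a linear function, $\Gamma_\tau$ vanishes below some level $u_0>0$. The linear part has the same integral for $u_i$ and $u_i^Z$. The area on which either exceeds $u_0$, summed over $i$, is at most $C/u_0$. Hence (A3) implies

$$\mathbb E\sum_i\Big|\int\Gamma_\tau(u_i^Z)-\int\Gamma_\tau(u_i)\Big|\to0 .$$

Now $u_Z$ is a sum of translates of the $u_i^Z$, and Lemma 1 gives $\kappa P=R^2\,\mathbb E\Lambda[u_Z]$. Use subadditivity and (A2), whose error integrates to at most $CR^2/B$. Letting $B\to\infty$, we obtain

$$\mathbb E\,J_\tau[u_Z]\le F/R^2+o(1).\tag{A4}$$

Together with (A1), this is the lower bound.

*Upper bound in (A).* By truncation, take an almost optimal $u$ that is bounded and nonzero only on a set of finite area. By compactness of its range, finitely many smooth, compactly supported, normalized profiles $\phi_i$ suffice to achieve $F_1[\sqrt{u(\mathbf s)}\,\phi_{i(\mathbf s)}]\le\gamma(u(\mathbf s))+\varepsilon$ everywhere.

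Convolve $u(\mathbf s)\phi_{i(\mathbf s)}(x)^2$ with a narrow Gaussian in $\mathbf s$, and call the result $\rho^\circ$. By convexity this increases neither $\Lambda$ nor the kinetic energy along $x$. It changes $\int W$ arbitrarily little and makes the lateral kinetic energy finite.

For $\rho=\rho^\circ(x,\mathbf s/\kappa)$, the lateral kinetic energy is $O(1)$. The kernel in the proof of Lemma 1 becomes $e^{-q|x-x'|/\kappa}$. Dominated convergence gives $\kappa P/\kappa^2\to\Lambda[\int\rho^\circ dx]$, as required.

*Upper bound in (B).* Mollify an almost optimal $u$, subtract a small constant, and take the positive part. This produces an almost optimal $u$ that is Lipschitz and compactly supported. Let $\phi$ be a monotone Lipschitz kink, zero for negative arguments and one for large arguments, with $F_1[\phi]\le\sigma+\varepsilon$. Take

$$\psi=\phi\big(tu(\mathbf s/R)/2-|x|\big).$$

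Its local energy is at most $[2(\sigma+\varepsilon)|\{u>0\}|+o(1)]R^2$. Its rescaled projection tends uniformly to $u$, with bounded support and Lipschitz constant. Hence $\kappa\Lambda[h]/R^2\to\Lambda[u]$.

Write $\rho=h(\mathbf s)\,t^{-1}\mathbf 1_{[0,t]}(x)+\partial_xU$. By Lemma 1 and convexity, the first term has $P\le\Lambda[h]$. The function $U$ is supported in a volume $CtR^2$ and has $|\nabla_{\mathbf s}U|\le Ct/R$. Therefore

$$P[\partial_xU]\le2\|\nabla_{\mathbf s}U\|_2^2\le Ct^3=o(R^2/\kappa).$$

The triangle inequality for $\sqrt P$ completes the proof. ∎

*Appendix B: Proof of Theorem 3*—We begin with a concentration-compactness argument [14] in the plane.

*Compactness.* Suppose that $\tau_n\to0$, $\int u_n\to\bar\nu$ and $J_{\tau_n}[u_n]\to j(\bar\nu)$. We claim that translates of a subsequence converge in $L^1$ to a minimizer. By the comparison preceding (A1), we may assume that $J[u_n]\to j(\bar\nu)$.

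First,

$$j(\bar\nu)<j(\nu')+j(\bar\nu-\nu')\qquad(0<\nu'<\bar\nu).\tag{B1}$$

In (B) this holds because scaling gives $j(\nu')=j(1)\nu'^{4/5}$. In (A), minimizing sequences above $\nu_c$ have $\Lambda\ge c\int\beta\ge c$. Dilation then shows that $j(\nu')/\nu'$, which equals one up to $\nu_c$, is strictly decreasing beyond it.

Second, $\|u_n\|_2\ge c$. This follows from $\beta\le Cu^2$ in (A), and from the bounded support area in (B). Since $\Lambda[u_n]$ is bounded, a fixed part of this norm lies at bounded $q$. So a fixed Gaussian average of $u_n$ is bounded below at some point. After translations, a subsequence converges almost everywhere and weakly in $H^{1/2}$ to some $u_*\ne0$.

Put $v_n=(u_n-u_*)_+$. Weak convergence and Eq. (2) give $\Lambda[u_n]\ge\Lambda[u_*]+\Lambda[v_n]+o(1)$. Dominated convergence gives $\int[\Gamma_\tau(u_n)-\Gamma_\tau(v_n)]\to\int\Gamma_\tau(u_*)$. Letting $\tau\to0$, we find

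$$j(\bar\nu)\ge J[u_*]+j\Big(\bar\nu-\int u_*\Big).$$

By (B1), $\int u_*=\bar\nu$, which proves the claim.

*Part 1.* Let $\tau\to0$ slowly enough that (A4) still holds. Every path has $J_\tau[u_Z]\ge j-o(1)$, so $J_\tau[u_Z]\to j$ in probability. By compactness, for each $\theta>0$ there is a $K$ such that, with probability tending to one, some disc of radius $K$ holds more than the fraction $1-\theta/2$ of $u_Z$.

Suppose that fractions at least $\theta$ of the molecules lie on opposite sides of a slab of width $\varepsilon R$. The disc must then hold more than half of the projection of each group. Condition on the increments of $\mathbf Z$ outside the slab. The two projections are now fixed up to a relative shift, which is an independent Cauchy variable of scale $\varepsilon$.

Two discs that each hold more than half of the same group must intersect. The admissible shifts therefore form a set of diameter at most $4K$. The probability of such a set is bounded away from one, a contradiction. Placing the origin at the median of $x$ proves part 1.

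*Part 2.* By part 1, almost all the mass is shifted by $o(R)$. Thus $u_Z-u\to0$ in probability, in the bounded-Lipschitz distance. By compactness, after translations $u$ converges weakly to a minimizer $u_*$, with no loss of mass.

Let $\chi(x)$ equal one for $|x|\le\varepsilon R$ and fall linearly to zero at $|x|=2\varepsilon R$. For $h_\chi=\int\chi\rho\,dx$, the Cauchy-Schwarz inequality gives

$$|\hat h_\chi(\mathbf q)|^2\le\int\Big(\chi^2+\frac{\chi'^2}{q^2}\Big)dx\int\frac{dk_x}{2\pi}\frac{q^2}{k^2}|\hat\rho|^2 .$$

After rescaling, the part of $u_\chi$ with $q>1/\varepsilon$ has squared $L^2$ norm at most $C\varepsilon$. Because $\|u-u_\chi\|_1\to0$, the remaining part converges in $L^2$ to the corresponding part of $u_*$. Letting $\varepsilon\to0$ gives $u\to u_*$ locally in $L^1$, and hence in $L^1$.

For the support we argue as in Earnshaw's theorem. Suppose it had two separated parts. A small translation of one part would change $J$ only through their interaction, whose kernel is a positive multiple of $-y^2/s^5$. The planar Laplacian of this kernel is $-2/s^5-5y^2/s^7<0$. This is impossible at a minimum.

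*Part 3.* Weak lower semicontinuity and Fatou's lemma give

$$\liminf\mathbb E\Lambda[u_Z]\ge\Lambda[u_*],\qquad\liminf\int\gamma(tu)\ge\int\Gamma(u_*).$$

These two terms exhaust the energy $j$. Therefore

$$\int\big(F_1[\psi(\cdot,\mathbf s)]-\gamma(h(\mathbf s))\big)\,d^2s=o(R^2),\tag{B2}$$

and the integrand is nonnegative.

On a line with a dip of depth $\Delta$, there is an interval $I$ of values of $\psi$, each taken at least four times, with $|I|\ge c(\Delta)$ and $W(\psi^2)\ge c(\Delta)$ on $I$. The symmetric decreasing rearrangement crosses each level only twice. By the coarea formula, it lowers $F_1$ by at least

$$\frac34\int_{\psi\in I}|\partial_x\psi|^2\ge\frac c{|\{x:\psi\in I\}|}\ge\frac c{F_1}.$$

Since $\gamma$ is bounded, $F_1-\gamma\ge c(\Delta)$ on such a line. By (B2), these lines cover an area $o(R^2)$. By part 2, they carry a vanishing fraction of the mass. ∎

*Appendix C: Proof of Theorem 4*—Set $\hbar=m=1$. For $b\ge1$, let $U_b$ have Fourier transform $g(D/k^2)e^{-b^2k^2}$. Then

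$$\tfrac g2P[n_b]=\sum_{i<j}U_b(\mathbf r_{ij})+O(N/b^3),\qquad|U_b|\le\frac C{(b+r)^3},\qquad|\nabla U_b|\le\frac C{(b+r)^4}.$$

Because $V_{dd}$ is harmonic away from the origin, $U_b-V_{dd}$ has Gaussian decay beyond $r=b$. Hence

$$V-U_b\ge cr^{-6}-C(1+r)^{-3}e^{-r/b}.\tag{C1}$$

Let $S=\sum_\alpha N_\alpha^2$, where $N_\alpha$ counts the molecules in the unit cube $\alpha$. For any kernel $f$,

$$\sum_{i,j}|f(\mathbf r_{ij})|\le CS\int\sup_{|\mathbf r'-\mathbf r|\le4}|f(\mathbf r')|\,d\mathbf r.\tag{C2}$$

In a cube with $N_\alpha\ge2$, the nearest-neighbor distances $d_i$ satisfy $\sum d_i^3\le C$, so $\sum d_i^{-6}\ge cN_\alpha^3$. Using (C1) with $b=1$ and $P[n_L]\le P[n_1]$, we get

$$H':=H_N-\tfrac g2P[n_L]\ge S-CN.$$

Thus $-\infty<e_\infty\le0$, and it suffices to consider states with $\langle S\rangle\le CN$.

We use sliding localization [15]. Take a large $A$ and $2A\le b\le L$. Tile space by cells with sides $Ab$, $A^2b$, $A^2b$. Let $\omega$ be a product of three one-dimensional cutoffs with unit transition width, such that $\sqrt\omega$ is Lipschitz and the translates of $\omega$ sum to one. Localize every molecule, apply $E_n\ge ne_\infty$ in each cell, and average over translations of the tiling. With $H_{\rm kin}$ the kinetic energy, this gives

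$$\Big\langle H_{\rm kin}+\sum_{i<j}(V\vartheta)(\mathbf r_{ij})\Big\rangle\ge Ne_\infty-\frac{CN}{Ab}.\tag{C3}$$

Here $\vartheta$ is the autocorrelation of $\omega$ divided by the cell volume. It satisfies $0\le1-\vartheta\le C(1+r)/(Ab)$ and $|\nabla\vartheta|\le C/(Ab)$.

By (C1) and (C2), replacing $(V-U_b)\vartheta$ by $V-U_b$ lowers the left side of (C3) by at most $CN/A$.

The remaining kernel is $f=U_b\vartheta$. It has $f(0)\ge0$, so adding the diagonal terms only increases its pair sum. The integral in (C2) for $\nabla f$ is at most $C/b$. Gaussian smoothing on the scale $b/A$ therefore costs at most $CN/A$, and turns the sum into $\frac12\int\hat f\,|\hat n_{b/A}|^2d^3k/(2\pi)^3$.

The function $\hat f(\mathbf k)$ is the integral of $\hat U_b(\mathbf k-\mathbf p)$ against the positive measure $\hat\vartheta\,d^3p/(2\pi)^3$, whose mass is at most one. So $0\le\hat f\le2g$. Along a side of length $d$, the marginal density of this measure is at most $C\min\{d,1/(dp^2)\}$. Outside a set of weight $CA^{-1/3}$, we thus have $|p_x|\ge A^{-4/3}/b$ and $|p_y|,|p_z|\le A^{-5/3}/b$. Consequently $\hat f\le CA^{-1/3}$ for $k\le1/(A^2b)$.

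For $k\ge A^2/b$, we have $|\hat n_{b/A}|^2\le e^{-A^2/2}|\hat n_1|^2$. Also $\int\langle|\hat n_1|^2\rangle\le CN$ by (C2). Combining these bounds with $P[n_b]\ge P[n_L]$ gives

$$\langle H'\rangle\ge Ne_\infty-CNA^{-1/3}-C\int_{1/(A^2b)<k<A^2/b}\langle|\hat n_1|^2\rangle\,d^3k .$$

The shells for $b=A^{4i}$, with $1\le i\le\lfloor\ln L/(4\ln A)\rfloor$, are disjoint. One of them therefore contributes at most $CN\ln A/\ln L$. Taking $A=(\ln L)^3$ proves the theorem. ∎
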